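\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the existence of an anomalous vortex liquid phase in type-II superconductors with planar defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice London superconductor with two crossed families of random planar barriers is proved to have a vortex liquid phase in which both the helicity modulus along the field and the superfluid density of the dual Bose liquid vanish. The two responses scale as $|q|^{2-a}$ and $|q|^{a}$, with the exact exponent $a=T_0/T-1$ at any applied field, and every $0<a<2$ is realized.
\end{abstract}

\maketitle

Whether a distinct vortex liquid can intervene between a superconductor and a normal metal is an old question \cite{nelson,fgil}. When vortices are viewed as world lines of two-dimensional bosons, the ordinary entangled liquid is a superfluid, and a ``disentangled'' liquid would be a non-superfluid Bose liquid. It was first expected to superconduct along the field, but simulations of clean models found no such liquid \cite{hu,nordborg}. Feigel'man \cite{comment} observed that one possibility survives. If the transverse polarization function of the bosons obeys $\Pi_\perp\propto|q|^a$ with $0<a<2$, the superconducting response vanishes as $|q|^{2-a}$ and the state is still different from the entangled liquid. This law was a hypothesis, and to my knowledge no vortex model has since been shown to obey it. Numerical evidence for a transition inside the liquid turned out to depend on how vortex lines are traced \cite{olsson}. Non-superfluid Bose liquids have been proposed in other settings on the basis of effective field theories \cite{pbf,lake}.

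The closest earlier result is the Griffiths phase of randomly layered superfluids, obtained by optimal-fluctuation and renormalization-group arguments \cite{mohan,pekker}. There a power-law distribution of weak links removes the stiffness across the layers, while the system remains superfluid along them. Here I apply that weak-link mechanism to the vortices themselves, with two perpendicular families of planes parallel to the field. The geometry is suggested by twinned YBa$_2$Cu$_3$O$_7$, where coherence of the liquid along the field is induced by extended defects \cite{righi}. I prove that the resulting model has the phase proposed in Ref.~\onlinecite{comment}, for all directions of ${\bf q}$, and determine its exponent.

Let $j_e$ be integer, divergence-free vortex currents on the bonds of a periodic $N\times N\times M$ cubic lattice, with $N$ and $M$ large powers of two. The energy is
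\begin{equation}
\frac{\cal H}{T}=\frac12(j,Qj)-\sum_{e\parallel z}h_ej_e+\sum_{e\perp z}\frac{E_e}{T}\,{\bf 1}[j_e\ne0],
\qquad Q=\epsilon+\frac{g^2}{-\Delta+\lambda^{-2}} .
\label{model}
\end{equation}
Here $Q$ contains a core term $\epsilon>0$ and the London interaction, with $\epsilon,g^2\propto1/T$. The numbers $h_e$ are arbitrary but independent of $z$. They describe the applied field together with any columnar or planar pinning potential. The last term is the cost of piercing a barrier. All bonds joining the planes $x$ and $x+1$ share one energy $E_e\ge0$, and so do all bonds joining the planes $y$ and $y+1$. These energies are independent copies of one random variable $E$. I write $p_e=e^{-E_e/T}$, with $p_e=1$ on vertical bonds. An overbar denotes the average over barriers, and $c$ denotes positive constants independent of ${\bf q}$, $h$, $N$ and $M$.

For ${\bf q}\perp\hat z$, let $f$ be the horizontal, transversely polarized plane wave of unit amplitude, and put
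\begin{equation}
C({\bf q})=\frac1{N^2M}\,\overline{\langle|(j,f)|^2\rangle}.
\end{equation}
In the London model the induction $b$, measured in flux quanta, is $j/(1+\lambda^2q^2)$ plus an independent Gaussian field of transverse variance $q^2/[g^2(1+\lambda^2q^2)]$, where $q^2$ is the symbol of $-\Delta$. The superconducting response $P_{zz}$, or helicity modulus, is defined through the averaged propagator $\overline{\langle|b_T|^2\rangle}=q^2/[g^2\lambda^2(q^2+P_{zz})]$. Comparing the two expressions gives the duality relation \cite{fgil,chen} in the form
\begin{equation}
P_{zz}({\bf q})=\frac1{\lambda^2}\,\frac{q^2}{q^2+g^2\Pi_\perp({\bf q})},
\qquad
\frac1{\Pi_\perp}=\frac1{C}-\frac{g^2}{q^2+\lambda^{-2}} .
\label{dual}
\end{equation}
In particular, $\Pi_\perp/C\to1$ whenever $C\to0$.

Assume that the barrier heights have an exponential tail,
\begin{equation}
\ln{\rm Prob}(E>v)=-[1+o(1)]\,v/T_0\qquad(v\to\infty),
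\label{tail}
\end{equation}
that the barriers are dilute, and that the host fluctuates strongly:
\begin{equation}
\overline{e^{E/T_0}{\bf 1}[E>0]}\le\delta,\qquad \kappa\equiv\epsilon+g^2\lambda^2\le\delta .
\label{small}
\end{equation}
An example is ${\rm Prob}(E>v)=\rho\,e^{-v/T_0}(1+v/T_0)^{-2}$ for $v\ge0$, with $\rho\le\delta/2$. If the condition on $\kappa$ holds at $T_0/3$, it holds at all higher temperatures.

\medskip\noindent
{\bf Theorem.} {\it For each $0<a_*<2$ there is $\delta>0$ such that (\ref{tail}) and (\ref{small}) imply, for all $T\ge T_0/(1+a_*)$,
\begin{equation}
C({\bf q})=|q|^{a+o(1)},\qquad a=\max(T_0/T-1,\,0).
\label{main}
\end{equation}
Here $q\to0$ after $N,M\to\infty$, uniformly in $h$ and in the direction of ${\bf q}$. Consequently, for $T_0/(1+a_*)\le T<T_0$,
\begin{equation}
\Pi_\perp({\bf q})=|q|^{T_0/T-1+o(1)},\qquad P_{zz}({\bf q})=|q|^{3-T_0/T+o(1)} .
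\label{result}
\end{equation}
In this interval the helicity moduli in all other directions also vanish. For $T<T_0/3$, condition (\ref{tail}) alone gives $\Pi_\perp\le cq^2$, so that $P_{zz}$ stays bounded away from zero.}
\medskip

The origin of the exponent can be seen heuristically. The highest of $n$ successive barriers has $p\sim n^{-T_0/T}$. In a column of width $n$ it can be crossed at $n$ places per unit height, which suggests a boson stiffness $n^{1-T_0/T}=n^{-a}$. These crossings add up only if the column is coherent over a height $n^a$, whereas its coherence height is of order $n^2$. This explains the restriction $a<2$. The proof consists of an upper and a lower bound on $C$.

The upper bound starts from the fact that a current response cannot exceed its diamagnetic part. For any $z$-independent field $f$ on horizontal bonds,
\begin{equation}
\langle|(j,f)|^2\rangle\le cM\sum_{e\in{\rm plane}}p_e|f_e|^2 .
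\label{dia}
\end{equation}
I derive this by reflection positivity \cite{fils}. It suffices to take $f$ real. Impose ${\rm div}\,j=0$ with angles $\phi$ on sites. Represent the London term by a bond field $\alpha$ of weight $\exp[-(\|{\rm curl}\,\alpha\|^2+\lambda^{-2}\|\alpha\|^2)/2g^2]$. Summation over $j_e$ leaves a factor $V_e(\theta_e)$ on each bond, where $\theta=\nabla\phi+\alpha$. On vertical bonds $V_e(-\theta)=V_e(\theta)^*$. On horizontal bonds
\[
V_e(\theta)=1-p_e+p_e\sum_ne^{-\epsilon n^2/2+in\theta}.
\]
The sum is strictly positive by Poisson summation, so $V_e\ge c$ and $|(\ln V_e)''|\le cp_e$.

Put $I_z=\sum f_ej_e$ and $U_z=\sum f_e(\ln V_e)'$, with sums over the plane at height $z$. Differentiating with respect to a shift of $\theta$ along $f$ in that plane inserts $iI_z$ in one representation and $U_z$ in the other. Now fix the fields in the planes $z=0$ and $z=M/2$. Reflection reverses $\theta$ on vertical bonds, so the integrals over the two halves of the lattice are complex conjugates. Hence
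\[
\langle I_zI_{-z}\rangle=-\langle U_zU_{-z}\rangle\le0\qquad(0<z<M/2).
\]
For the same reason the fields in the plane $z=0$ have a positive distribution, and
\[
\langle I_0^2\rangle=-\langle U_0^2\rangle-\sum f_e^2\langle(\ln V_e)''\rangle\le c\sum p_ef_e^2 .
\]
By translation invariance in $z$, distinct planes of equal parity have non-positive correlations. Splitting $(j,f)$ into even and odd planes gives $\langle(j,f)^2\rangle\le2M\langle I_0^2\rangle$, which proves (\ref{dia}). In particular, $C\le c$ at every temperature.

Adding a $z$-independent gradient to $f$ does not change $(j,f)$, so (\ref{dia}) may be optimized over the gauge, as in Leggett's bound \cite{leggett}. Let $f$ be the plane wave, and let $L_0$ be the power of two with $1\le|q|L_0<2$. Split $f$ with the bilinear partition of unity on a grid of spacing $L_0$. Each piece lives inside a square of $2L_0\times2L_0$ plaquettes. Its curl is at most $c|q|$ and sums to zero. Regard a bond field as a flow between adjacent plaquettes, so that its curl becomes the source of the flow. Any flow inside the square with the same sources differs from the given piece by a gradient.

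To construct a cheap flow, subdivide the square dyadically. The hub of a dyadic square is the plaquette where its highest $x$-barrier meets its highest $y$-barrier. Send the total source of each square of side $2^k$ from its hub to the hub of its parent, first along its own highest $y$-barrier and then along the highest $x$-barrier of the parent. Summed over $k$, these flows have the required sources. Each carries at most $c|q|4^k$ across at most $2^{k+2}$ bonds. On each of those bonds, $p_e$ is the minimum of at least $2^k$ independent weights.

The minimum of $n$ weights has mean at most $e^{-v/T}+\exp[-n\,{\rm Prob}(E>v)]$ for every $v$. Taking $v=(1-\varepsilon)T_0\ln n$, with $\varepsilon>0$ arbitrarily small, bounds this mean by $n^{-T_0/T+o(1)}$. There are $cN^24^{-k}$ flows of level $k$, and at most 16 of them use any one bond. The triangle inequality and (\ref{dia}) therefore give
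\begin{equation}
C({\bf q})\le cq^2\Big[\sum_{2^k\le L_0}2^{k(3-T_0/T+o(1))/2}\Big]^2 ,
\label{upper}
\end{equation}
where $o(1)$ refers to $k\to\infty$. For $T>T_0/3$ this is $|q|^{T_0/T-1+o(1)}$. For $T<T_0/3$ the sum converges and $C\le cq^2$. All upper bounds in the theorem follow.

The lower bound must show that vortices are not localized between the barriers. It rests on a variational inequality valid at any field. Identify an oriented self-avoiding loop $\gamma$ with its unit current. Then for every real bond field $f$ and all real coefficients $\beta_\gamma$,
\begin{equation}
{\rm Var}\,(j,f)\ge2\sum_\gamma\beta_\gamma(\gamma,f)-\sum_{\gamma,\gamma'}\beta_\gamma\beta_{\gamma'}\sinh[\kappa(\gamma,\gamma')]\prod_{e\in\gamma\cap\gamma'}p_e^{-1}.
\label{var}
\end{equation}
The derivation combines an inequality of Regev and Stephens-Davidowitz \cite{rsd} with the averaging of phases over random paths used in Refs.~\onlinecite{abbe,gs}, which builds on Ref.~\onlinecite{bpp}. Writing a weight as a mixture of Gaussian weights is also a known device \cite{ahps,deg}.

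Write each barrier factor as $p_e+(1-p_e){\bf 1}[j_e=0]$ and expand. Call a bond open if the first term is chosen. Given the set $\eta$ of open bonds, $j$ has a Gaussian weight on the lattice $\Lambda$ of divergence-free integer currents supported in $\eta$. Its partition function is $\Theta(h)$, where
\[
\Theta(\xi)=\sum_{j\in\Lambda}e^{-(j,Qj)/2+(\xi,j)} .
\]
Since $\Theta(h)$ increases with $\eta$, each bond is open with conditional probability at least $p_e$, whatever the state of the others. The mean of an increasing function of $\eta$ is therefore at least its mean for independent bonds, open with probabilities $p_e$.

The inequality of Ref.~\onlinecite{rsd} states that, for $\xi,\zeta$ both real or both imaginary,
\begin{equation}
\Theta(\xi)^2\Theta(\zeta)^2\le\Theta(0)^2\,\Theta(\xi+\zeta)\,\Theta(\xi-\zeta).
\label{rsd}
\end{equation}
Indeed, passing to the sum and difference of two currents gives $\Theta(\xi)\Theta(\zeta)=\sum_\Xi\vartheta_\Xi(\xi+\zeta)\vartheta_\Xi(\xi-\zeta)$. Here $\Xi$ runs over $\Lambda/2\Lambda$, and $\vartheta_\Xi(\xi)=\sum_{n\in\Xi}e^{-(n,Qn)/4+(\xi,n)/2}$ is real. The Cauchy--Schwarz inequality yields (\ref{rsd}).

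Expand (\ref{rsd}) to second order in $\zeta$, first at $\xi=h$ and then at $\xi=i\omega$. At fixed $\eta$ this gives, for every $\omega$,
\[
{\rm Var}_h(j,f)\ge{\rm Var}_0(j,f)\ge-\partial_f^2\ln\varrho(\omega),\qquad\varrho(\omega)=\Theta(i\omega),
\]
where $\partial_f$ differentiates along $f$. By Poisson summation $\varrho>0$. It is a probability density for the bond angles $\omega$ with respect to the normalized uniform measure, and $\int\varrho\cos(j,\omega)=e^{-(j,Qj)/2}$ for $j\in\Lambda$. Average the last inequality with $\varrho$, integrate by parts and complete the square. For any smooth real periodic $W$,
\[
{\rm Var}_h(j,f)\ge\int\varrho\,(\partial_f\ln\varrho)^2\ge\int\varrho\,(2\partial_fW-W^2).
\]
Take $W=\sum_{\gamma\subset\eta}\beta_\gamma e^{(\gamma,Q\gamma)/2}\sin(\gamma,\omega)$. The right side becomes
\[
2\sum\beta_\gamma(\gamma,f)-\sum\beta_\gamma\beta_{\gamma'}\sinh(\gamma,Q\gamma').
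\]
Since $0\le Q\le\kappa$, the Schur product theorem applied to the series of $\sinh$ shows that replacing $Q$ by $\kappa$ can only lower this expression. Its supremum over coefficients supported on loops in $\eta$ increases with $\eta$. The total variance is at least the mean conditional variance, so it is at least the average of this supremum over independent bonds. Inserting the trial coefficients $\beta_\gamma{\bf 1}[\gamma\subset\eta]\prod_{e\in\gamma}p_e^{-1}$ proves (\ref{var}).

To use (\ref{var}), one needs large random loops that rarely meet, especially on high barriers. Let $n(\gamma,\gamma')$ be the number of sites common to two loops, and let $\mathbb E$ denote the average over random loops at fixed barriers.

\medskip\noindent
{\bf Lemma.} {\it Let $0\le a\le a_*$ and $1+a\ge T_0/T$, and assume (\ref{small}) with $\delta=\delta(a_*)$ small enough. There are scales $L=L_K\to\infty$, with $L_{K+1}=L_K^{1+o(1)}$, and integers $R=L^{1+o(1)}$, $H=L^{a+o(1)}$, with the following property. With probability at least $1/2$ over the barriers, a given $R\times R\times H$ box contains, for each of the three plaquette orientations, a random self-avoiding loop such that:

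(i) two independent copies satisfy $\mathbb E\,e^{\kappa n(\gamma,\gamma')}\prod_{e\in\gamma\cap\gamma'}p_e^{-1}\le2$;

(ii) $\mathbb E\gamma$ is a combination of elementary plaquette loops of that orientation with non-negative weights, whose sum is at least $L^2$ for horizontal plaquettes and at least $LH$ for vertical ones.}
\medskip

The proof is by repeated coarse graining. Clusters of barriers occur on all scales, as in percolation on randomly stretched lattices \cite{hoffman,hilario}, and I control them with a fractional moment. Put $s=1/(1+a)>1/3$, and at level $k$ set
\[
\ell=2^k,\qquad m=\lceil k^2\ell^a\rceil,\qquad u=\ell^{-2}.
\]
The first level $k_0$ depends only on $a_*$. It is chosen so that, for all $k\ge k_0$,
\begin{equation}
2^{11}k^{-2/3}\le\frac14,\qquad u(2\ell+m)\le\frac12,\qquad32\max\Big(\frac m{\ell^2},\frac1m\Big)+\frac{8k}m\le\frac18 .
\label{k0}
\end{equation}
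Take $\delta=2^{-11}8^{-k_0}$.

At each level the lattice is an octant of the cubic lattice. Horizontal bonds carry numbers $t\ge0$, given by two independent sequences of independent, identically distributed variables, one along $x$ and one along $y$. A bond is heavy if $t>1$. Define
\begin{equation}
F_k(\gamma,\gamma')=e^{u\,n(\gamma,\gamma')}\prod_{{\rm heavy}\ e\in\gamma\cap\gamma'}(1+ut_e),
\qquad\mu_k=\overline{t^s{\bf 1}[t>1]} .
\end{equation}
Level $k_0$ is the original lattice, with the origin at a corner of the box and the barriers continued independently beyond the box. There I set $t=e^{E/T}/u$ if $E>0$, and $t=0$ otherwise. Then $F_{k_0}$ bounds the quantity averaged in (i). Also $\ell\mu_{k_0}\le8^{k_0}\delta=2^{-11}$, because $s/T\le1/T_0$.

To pass to level $k+1$, cut each horizontal axis into blocks, each consisting of $\ell$ sites and the $\ell$ bonds leaving them in the positive direction. A block is good if it has no heavy bond, and bad otherwise. Cut the $z$ axis into blocks of $m$ sites. The new sites are the cells formed by a good $x$-block, a good $y$-block and a $z$-block. A new horizontal bond joins consecutive good blocks, passing over $r\ge0$ bad blocks. If these contain heavy bonds $t_1,\dots,t_\nu$, where $\nu\ge r$, the new bond is assigned
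\begin{equation}
t'=\frac1{\ell m}\prod_{i=1}^\nu(512\,t_i),
\label{rg}
\end{equation}
with $t'=0$ if $r=0$. The new variables are again independent and identically distributed. If $\ell\mu_k\le2^{-11}$, summation over $r$ gives
\[
\mu_{k+1}\le(\ell m)^{-s}\sum_{r\ge1}\big[(1+512\mu_k)^\ell-1\big]^r\le2^{11}\ell(\ell m)^{-s}\mu_k\le\mu_k/4 .
\]
The last step uses $(\ell m)^s\ge\ell k^{2/3}$ and (\ref{k0}). By induction, a block of level $k$ is bad with probability at most $\ell\mu_k\le2^{-11-(k-k_0)}$.

A self-avoiding loop $\Gamma$ of level $k+1$ is refined into a random loop $\gamma$ of level $k$ as follows. For each bond of $\Gamma$ choose, independently and uniformly, a lattice line parallel to it through the two cells. In each cell, pass from the incoming line to the outgoing one. If they are perpendicular, use the unique segment along the third axis that joins them. If they are parallel, choose a uniformly random cross-section of the cell, and join them within it by one segment along each of the other two axes, in a fixed order.

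Inside a cell the path is monotone in every coordinate. Thus $\gamma$ is self-avoiding and has at most $2\ell+m$ sites per cell. Each of its at most four straight pieces in a cell lies on a line that is uniformly distributed among the parallel lines through that cell. A given site of the cell is therefore visited with probability at most $4/\min(\ell^2,\ell m)$.

For independent refinements of any two loops $\Gamma,\Gamma'$, I claim that
\begin{equation}
\mathbb E\,F_k(\gamma,\gamma')\le F_{k+1}(\Gamma,\Gamma').
\label{step}
\end{equation}
The cells and the gaps between neighboring cells are disjoint sets of sites, and heavy bonds are crossed only in the gaps. Hence
\[
F_k(\gamma,\gamma')=\prod_Xe^{un_X}\prod_e\big[1+(D_e-1){\bf 1}_e\big],\qquad D_e=e^{ur\ell}\prod_{i=1}^\nu(1+ut_i).
\]
Here $X$ runs over the common sites of $\Gamma,\Gamma'$, and $n_X$ counts the intersections in cell $X$. The index $e$ runs over their common horizontal bonds. The indicator ${\bf 1}_e$ equals one if both refinements chose the same line for $e$. These events are independent and have probability $1/(\ell m)$.

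Expand the product over $e$. In each term use $e^{un_X}\le2$ at both ends of every selected bond. The remaining $n_X$ are independent of the selected indicators. After averaging the indicators, restore the removed factors $e^{un_X}\ge1$. This gives
\begin{equation}
\mathbb E\,F_k\le\prod_e\Big[1+\frac{4(D_e-1)}{\ell m}\Big]\;\mathbb E\prod_Xe^{un_X}.
\label{split}
\end{equation}
The variables $n_X$ on either checkerboard sublattice are independent, and $2un_X\le1$. The Cauchy--Schwarz inequality and $e^x\le1+2x$ on $[0,1]$ bound the last average by $\prod_Xe^{2u\mathbb En_X}$. By the visiting probability found above, $\mathbb En_X\le16\max(m/\ell^2,1/m)$.

For the bond factors, $D_e=1$ if $r=0$. Otherwise
\[
D_e-1\le ue^{\nu/\ell}\Big[\nu\ell+\prod_i(2t_i)\Big]\le u\Big[2k\ell+2\prod_i(8t_i)\Big],
\]
because $e^{\nu/\ell}\nu\ell$ is at most $2k\ell$ for $\nu\le k$ and at most $8^\nu$ for $\nu>k$. Let $u'=u/4$ be the value of $u$ at level $k+1$. By (\ref{rg}), each bracket in (\ref{split}) is at most $e^{8ku/m}(1+u't'/2)$. The second factor is at most $1+u't'$ on a heavy bond and at most $e^{u'/2}$ on any other. Two loops have no more common bonds than common sites. Apart from the heavy-bond factors, the total exponent per common site is thus at most
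\[
u\Big[32\max\Big(\frac m{\ell^2},\frac1m\Big)+\frac{8k}m\Big]+\frac{u'}2\le u' .
\]
This proves (\ref{step}).

The mean current can be followed exactly. On each axis let $\sigma_X$ be the uniform probability distribution on the block with new coordinate $X$, and put $\chi_X(x)=\sum_{x'\le x}[\sigma_X(x')-\sigma_{X+1}(x')]\ge0$. The sum of $\chi_X$ is the distance between the two block centers. It is at least $\ell$ horizontally and equals $m$ vertically.

A joining segment has zero mean current, because its two ends are independent and uniform once its line is given. The piece on the line chosen for an $x$-bond of $\Gamma$ has ends that are uniform in the two cells and independent of that line. Its mean current is $\pm\chi_X(x)\sigma_Y(y)\sigma_Z(z)$, and similarly for the other axes. So $\mathbb E\gamma$ is linear in $\Gamma$. An elementary $xy$ loop is mapped to the combination of elementary $xy$ loops with weights $\chi_X(x)\chi_Y(y)\sigma_Z(z)$, whose sum is at least $\ell^2$. For a vertical plaquette the corresponding sum is at least $\ell m$.

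Now start at level $K$ with an elementary plaquette at the origin, and refine it down to level $k_0$. Put
\[
L=\prod_{k_0\le k<K}\ell,\qquad H=\prod_{k_0\le k<K}m,\qquad R=2^{K-k_0+1}L .
\]
Since $\log_2L\sim K^2/2$ and $0\le\ln(H/L^a)=O(K\ln K)$, these scales have the stated growth. Property (ii) follows by iteration. If the first bond on each horizontal axis of level $K$ is not heavy, then $F_K=e^{4u}\le2$ for two copies of the plaquette, and (\ref{step}) gives (i).

It remains to check that the loop fits in the box. Set $d_K=2$ and $d_k=2\ell d_{k+1}$, so that $d_{k_0}=R$. On a given axis, the first $d_{k+1}$ good blocks lie within the first $d_k$ sites unless more than half of the first $2d_{k+1}$ blocks are bad. By Markov's inequality, that has probability at most $2\ell\mu_k$. The total probability of failure on the two axes is at most $2(\mu_K+\sum_k2\ell\mu_k)<1/2$. The lemma is proved.

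To finish the theorem, pack the lattice with disjoint $R\times R\times H$ boxes. In each box where the lemma applies, take $\beta_\gamma$ equal to the probability of $\gamma$ times $(\mathbb E\gamma,f)/2$. Loops in different boxes give no cross terms in (\ref{var}). By (i), each such box contributes at least $(\mathbb E\gamma,f)^2/2$. Apply this to the real and imaginary parts of the plane wave, using horizontal plaquettes. If $|q|R\le1$, property (ii) and Stokes' theorem give $|(\mathbb E\gamma,f)|\ge|q|L^2/2$. Averaging over barriers and taking the largest $K$ with $|q|R\le1$, one finds
\begin{equation}
C({\bf q})\ge c\,\frac{q^2L^4}{R^2H}=|q|^{a+o(1)} .
\end{equation}
Together with the upper bounds and (\ref{dual}), this proves (\ref{main}) and (\ref{result}).

The same argument applies to a transverse wave with any linear polarization and any three-dimensional wave vector $({\bf q},q_z)$. Choose the plaquettes normal to the largest component of ${\rm curl}\,f$, keep $K$ fixed, and let the wave vector tend to zero. The variance per site divided by $q^2+q_z^2$ is eventually at least
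\[
c\,\frac{\min(L^4,L^2H^2)}{R^2H}=L^{\min(2-a,\,a)+o(1)} .
\]
For $0<a<2$ this is unbounded as $K\to\infty$. The inverse of the averaged transverse propagator of the vector potential therefore tends to zero. All helicity moduli vanish, and the proof is complete. This last property distinguishes the state from a pinned vortex solid or a Bose glass.

The anomalous behavior survives two natural changes of the model. First, take a purely exponential law ${\rm Prob}(E>v)=\rho e^{-v/T_0}$ with $\rho<\delta$. The upper bound is unchanged, and the lower bound holds with $T_0$ replaced by $T_0/(1-\rho/\delta)$. The two exponents approach each other as $\rho\to0$.

Second, replace the barrier term by $E_ej_e^2$, so that the whole energy is quadratic. The factors $V_e$ obey the same estimates, and (\ref{upper}) remains true. Including the barriers in $Q$ gives the lower bound with $p_e^{-2}$ in place of $p_e^{-1}$. Thus, for $a_*>1$ and $2T_0/(1+a_*)\le T<T_0$,
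\[
|q|^{2T_0/T-1+o(1)}\le\Pi_\perp\le|q|^{T_0/T-1+o(1)} ,
\]
and again both $\Pi_\perp$ and $P_{zz}$ vanish as $q\to0$.

The result requires planar disorder and a finite penetration depth, so it does not decide the question for clean crystals or for the frustrated XY model with $\lambda=\infty$. The constant $\delta$ is very small and has not been optimized, and no quantitative claim about a material is made. For $T>T_0$ the exponent is proved to be zero, as in the entangled liquid, but a positive limit of $\Pi_\perp$ is not proved. Finally, the word ``disentangled'' refers here, as in Ref.~\onlinecite{comment}, to the absence of a superfluid response of the bosons and not to the topology of individual lines.

In summary, the vortex liquid with $\Pi_\perp=|q|^{a+o(1)}$ and $P_{zz}=|q|^{2-a+o(1)}$ exists as an equilibrium phase of a London model with positive Boltzmann weights. It occupies an interval of temperatures at every applied field, and its exponent $a=T_0/T-1$ can take any value between 0 and 2.

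\end{document}
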